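\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Hessenberg cohomology generated in degree two]{Regular semisimple Hessenberg varieties with cohomology generated in degree two, in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masuda and Sato determined the regular semisimple Hessenberg varieties for $GL_n(\C)$ whose cohomology rings are generated in degree two. We solve this problem for all reductive groups, with rational and with integral coefficients. For a simple group, the rational cohomology of a connected regular semisimple Hessenberg variety is generated in degree two exactly when its projection to some partial flag variety is a flag bundle over a toric variety, with one exception in type $G_2$. We list these varieties in terms of the Dynkin diagram.
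\end{abstract}

\maketitle

\section{Introduction}

This paper determines when the cohomology ring of a regular semisimple Hessenberg variety is generated in degree two. These varieties, defined in every Lie type by De Mari, Procesi and Shayman \cite{DPS}, interpolate between the toric variety of the Weyl chambers and the flag variety. The rational cohomology of both extremes is generated in degree two, as is that of every regular nilpotent Hessenberg variety \cite{AHMMS}. The regular semisimple varieties between the extremes behave differently.

For $GL_n(\C)$ the answer is known. Abe, Horiguchi and Masuda found a family with cohomology generated in degree two \cite{AHM}, and Ayzenberg, Masuda and Sato described the second cohomology in general \cite{AMS}. Masuda and Sato then proved that generation in degree two holds exactly when the associated graph is a double lollipop, that is, two complete graphs joined by a path \cite{MS}. In other types, Brosnan, Hong and Lee have recently computed the cohomology as a graded representation of the Weyl group up to rank ten \cite{BHL}. This does not give the ring structure, and to our knowledge the question of generation has been open outside type $A$.

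Our main result, Theorem \ref{main}, answers it in all types. For a simple group and a connected Hessenberg variety, rational generation in degree two is equivalent to being a flag bundle over a torus orbit closure in a partial flag variety, except for one fourfold in type $G_2$. Apart from the flag variety, these bundles correspond to the partitions of the Dynkin diagram into certain paths, which we call tails. Corollary \ref{integral} gives the answer over the integers.

Two steps of the proof are adapted from \cite{MS}: the bundle structure gives sufficiency, and restriction to Levi subgroups reduces necessity to a list of minimal cases. To exclude those cases we prove two obstructions, Propositions \ref{first} and \ref{second}, each of which compares a Hessenberg variety with a larger one. They require only Betti numbers. We compute these using the subsets of Weyl type of Sommers and Tymoczko \cite{ST}, grouping the cells by parabolic cosets as Precup does in \cite{P}. The type $A$ classification is not assumed, and follows as a special case.

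Section 2 collects the geometric facts that we need. In Section 3 we establish the obstructions, apply them to the minimal cases, and deduce the classification.

\section{Preliminaries}

Let $G$ be a connected complex reductive group with Borel subgroup $B$ and maximal torus $T\subseteq B$. Their Lie algebras are $\fg$, $\fb$ and $\ft$. We write $W$ for the Weyl group and $\Phi\supset\Phi^+\supseteq\Delta$ for the roots, positive roots and simple roots. A subset $K\subseteq\Delta$ determines a root system $\Phi_K$, a subgroup $W_K$, and a parabolic subgroup $P_K$ with Levi factor $L_K$. The \emph{support} of a positive root is the set of simple roots occurring in it. It is connected in the Dynkin diagram. In classical types we use the standard coordinates $x_i$ and numbering, so that $\alpha_1=x_1-x_2$. Cohomology has rational coefficients unless we say otherwise. Put $[m]=1+q+\dots+q^{m-1}$ and $[m]!=[1][2]\cdots[m]$.

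Fix a regular element $s\in\ft$.

\begin{defn}
An \emph{ideal} is a lower order ideal $I$ of the root poset $\Phi^+$. Its \emph{regular semisimple Hessenberg variety} is
\[
X_I=\{gB\in G/B:\Ad(g^{-1})s\in H_I\},\qquad\text{where } H_I=\fb\oplus\bigoplus_{\alpha\in I}\fg_{-\alpha}.
\]
An ideal $I\supseteq\Delta$ is \emph{divisorial} if $H^2(X_I)$ generates the $\Q$-algebra $H^*(X_I)$.
\end{defn}

For $w\in W$ let $N(w)=\{\alpha\in\Phi^+:w(\alpha)\notin\Phi^+\}$. The next lemma is proved in \cite{DPS}.

\begin{lem}\label{paving}
Let $I$ be an ideal.
\begin{enumerate}
\item The section of $G\times^B(\fg/H_I)$ defined by $s$ vanishes transversally along $X_I$. Thus $X_I$ is smooth and projective of pure dimension $|I|$. It is $T$-stable, with fixed points $wB$ for $w\in W$ and tangent weights $-w(I)$ at $wB$. It is connected if and only if $\Delta\subseteq I$.
\item The intersections $X_I\cap BwB/B$ are affine spaces of dimension $|N(w)\cap I|$, and they pave $X_I$.
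\end{enumerate}
\end{lem}

The classes of the closures of these cells form a basis of $H_*(X_I;\Z)$. Setting $b_k(I)=\dim H^{2k}(X_I)$, we get
\begin{equation}\label{betti}
\pi_I(q):=\sum_k b_k(I)q^k=\sum_{w\in W}q^{|N(w)\cap I|}.
\end{equation}
In particular $\dim H^*(X_I)=|W|$ for every $I$. The sets $N(w)\cap I$ are the subsets of Weyl type of \cite{ST}. We often regard \eqref{betti} as a sum over Weyl chambers, in which the exponent counts the roots of $I$ that are negative on the chamber.

\begin{rem}\label{reduction}
Each component of $X_I$ is isomorphic to a connected regular semisimple Hessenberg variety for $L_{\Delta\cap I}$, and for a reducible root system $X_I$ is a product. By the K\"unneth formula, our problem reduces to the case where $\Phi$ is irreducible and $\Delta\subseteq I$.
\end{rem}

\begin{lem}\label{restriction}
Let $I\supseteq\Delta$ be an ideal.
\begin{enumerate}
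\item If $I$ is divisorial, then $I\cap\Phi_K$ is a divisorial ideal for $L_K$, for every $K\subseteq\Delta$.
\item For every ideal $I'\supseteq I$, the restriction $H^2(X_{I'})\to H^2(X_I)$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $P_K/B$ with the flag variety of $L_K$. Then $X_{I\cap\Phi_K}=X_I\cap P_K/B$ is a closed union of cells of $X_I$. Its homology injects into that of $X_I$, so the restriction of cohomology rings is surjective. This proves (1).

If $w\ne e$ then $N(w)$ contains a simple root, so the cell of $X_I$ indexed by $w$ has positive dimension. Every one-dimensional cell of $X_{I'}$ is therefore a cell of $X_I$. Hence $H_2(X_I)\to H_2(X_{I'})$ is surjective, which gives (2).
\end{proof}

\begin{defn}
An ideal $I$ is \emph{$K$-stable}, for $K\subseteq\Delta$, if $K\subseteq I$ and $s_\alpha$ permutes $I\setminus\{\alpha\}$ for every $\alpha\in K$. In this case $X_I^K$ denotes the image of $X_I$ in $G/P_K$.
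\end{defn}

If $I$ is $K$-stable then $P_K$ preserves $H_I$. Thus $X_I\to X_I^K$ is a fiber bundle with fiber $P_K/B$. The base is smooth, with tangent weights $-w(I\setminus\Phi_K)$ at $wP_K$. The ring $H^*(P_K/B)$ is the coinvariant algebra of $W_K$, and it is generated by restrictions of classes in $H^2(G/B)$. By the Leray--Hirsch theorem, $H^*(X_I)$ is free over $H^*(X_I^K)$, and
\begin{equation}\label{LH}
H^*(X_I)\big/\bigl(H^{>0}(X_I^K)\bigr)\cong H^*(P_K/B).
\end{equation}

For a root $\gamma$ let $\xi_\gamma=c_1(G\times^B\C_{-\gamma})$. We use the same symbol for its restrictions. For $\beta\in\Delta$, its degree on a fiber of $G/B\to G/P_{\{\beta\}}$ is $\langle\gamma,\beta^\vee\rangle$.

\begin{lem}\label{quotient}
Let $I$ be $K$-stable, where $\Phi_K$ is irreducible of classical type with Coxeter number $h$. Let $\gamma=x_1-x_2$ be the first simple root of $\Phi_K$. For $k<h$, the part of $H^*(X_I)/(\xi_\gamma)$ of degree $2k$ has dimension at most $b_k(I)-b_{k-1}(I)$.
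\end{lem}

\begin{proof}
Let $f_1,\dots,f_r$ be the usual basic invariants of $W_K$, of degrees $d_1\le\dots\le d_r=h$. Consider a common complex zero of $f_1,\dots,f_{r-1}$. For some constant $a$ we have $\prod_i(z-x_i)=z^n+a$ in type $A_{n-1}$, $\prod_i(z-x_i^2)=z^n+a$ in types $B_n$ and $C_n$, and $\prod_i(z-x_i^2)=z^n+az$ in type $D_n$. If also $x_1=x_2$, this polynomial has a repeated root, so $a=0$ and $x=0$.

Thus $\gamma,f_1,\dots,f_{r-1}$ is a regular sequence. The Hilbert series of $H^*(P_K/B)/(\xi_\gamma)$, with $q$ in degree two, is therefore coefficientwise at most $[d_1]\cdots[d_{r-1}]$. The Hilbert series of $H^*(X_I^K)$ is $\pi_I/([d_1]\cdots[d_r])$. By \eqref{LH} and the graded Nakayama lemma, that of $H^*(X_I)/(\xi_\gamma)$ is at most the product of these two, which is $\pi_I/[h]$. Finally, $\pi_I/[h]\equiv(1-q)\pi_I$ modulo $q^h$.
\end{proof}

\section{Results}

We begin with the ideals that appear in the classification. An \emph{interval sum} of a path $\alpha_1,\dots,\alpha_m$ in the Dynkin diagram is a root $\alpha_i+\dots+\alpha_j$ with $1\le i\le j\le m$. The interval sums of a path form an ideal.

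\begin{defn}
A path $\alpha_1,\dots,\alpha_m$, with $m\ge1$, is a \emph{tail} if for each $i<m$, every neighbor $\beta$ of $\alpha_i$ lies on the path and satisfies $\langle\beta,\alpha_i^\vee\rangle=-1$. A \emph{tail ideal} is obtained by partitioning $\Delta$ into tails and taking the interval sums of all of them.
\end{defn}

A single vertex is a tail. A longer tail starts at a leaf and meets no branch vertex before $\alpha_m$. Its edges are simple, except that the last one may be multiple if $\alpha_m$ is short. Given a tail, put
\begin{equation}\label{ycoord}
y_i=\alpha_i+\dots+\alpha_m\qquad(1\le i\le m).
\end{equation}
Its interval sums are the $y_i$ and the $y_i-y_j$ with $i<j$. For $i<m$, the reflection $s_{\alpha_i}$ exchanges $y_i$ and $y_{i+1}$. It fixes the other $y_j$ and all simple roots off the tail.

Our first obstruction uses the fact that all the $X_I$ have the same total Betti number. For $\theta\in\Phi^+$, let $p(\theta)$ be the number of unordered pairs of positive roots with sum $\theta$.

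\begin{prop}\label{first}
Let $I\supseteq\Delta$ be an ideal and $\theta$ a minimal element of $\Phi^+\setminus I$. Then $H^*(X_I)$ is not generated by its elements of degree less than $2p(\theta)$.
\end{prop}

\begin{proof}
Let $p=p(\theta)$ and let $I'$ be the ideal $I\cup\{\theta\}$. The $p$ pairs with sum $\theta$ are disjoint subsets of $I$. If $\theta\in N(w)$ then each pair meets $N(w)$, so $|N(w)\cap I|\ge p$. If $\theta\notin N(w)$ then the cells of $X_I$ and $X_{I'}$ indexed by $w$ coincide. The two varieties thus have the same cells of dimension less than $p$, and $H^*(X_{I'})\to H^*(X_I)$ is bijective in degrees less than $2p$.

If $H^*(X_I)$ were generated in these degrees, this ring homomorphism would be surjective. Both rings have dimension $|W|$, so it would also be injective. But it kills the top cohomology of $X_{I'}$, because $\dim X_I<\dim X_{I'}$.
\end{proof}

\begin{cor}\label{ranktwo}
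If $I$ is divisorial, then every minimal element of $\Phi^+\setminus I$ is supported on exactly two simple roots.
\end{cor}

\begin{proof}
By Proposition \ref{first} it suffices to show that $p(\theta)\ge2$ when the support of $\theta$ has at least three elements. We use a consequence of the Jacobi identity: if $a,b,c$ are positive roots and $b+c$ and $a+b+c$ are roots, then $a+b$ or $a+c$ is a root.

Write $\theta=\alpha+\beta$ with $\alpha\in\Delta$ and $\beta\in\Phi^+$. We claim that $\beta$ is a sum of two positive roots different from $\alpha$. Since $\beta$ is not simple, it is a sum of two positive roots. Suppose this expression is $\alpha+\eta$. Then $\eta$ is not simple either, say $\eta=b'+c'$. Neither $b'$ nor $c'$ is $\alpha$, since root strings with four elements occur only in $G_2$. We may assume that $\alpha+b'$ is a root, and then $\beta=(\alpha+b')+c'$ proves the claim.

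So let $\beta=b+c$ with $b,c\ne\alpha$. We may assume that $\alpha+b$ is a root. Then $\{\alpha,\beta\}$ and $\{\alpha+b,c\}$ are distinct pairs with sum $\theta$.
\end{proof}

The second obstruction applies when $H^2(X_I)$ has additional classes, coming from the components of a smaller Hessenberg variety.

\begin{prop}\label{second}
Let $\Delta\subseteq I\subseteq I'$ be ideals. Suppose that $I'$ is $K$-stable, where $\Phi_K$ is irreducible of classical type and rank at least two, with Coxeter number $h$ and first simple root $\gamma$. Suppose that no root of $I\setminus\{\gamma\}$ has $\gamma$ in its support, and set
\[
\Lambda(q)=\sum_{w\in W,\ \gamma\notin N(w)}q^{|N(w)\cap I|}.
\]
If $\Lambda-\pi_{I'}\equiv cq^k\pmod{q^{k+1}}$ with $c>0$ and $2\le k<h$, then $I$ is not divisorial.
\end{prop}

\begin{proof}
The set $I_0=I\setminus\{\gamma\}$ is an ideal. Comparing the terms of \eqref{betti} gives
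\begin{equation}\label{difference}
\pi_I-q\pi_{I_0}=(1-q)\Lambda\equiv(1-q)\pi_{I'}+cq^k\pmod{q^{k+1}}.
\end{equation}
By Lemma \ref{paving}, $X_{I_0}$ is a smooth divisor in $X_I$ of class $\xi_\gamma$. Let $E_1,\dots,E_d$ be its connected components, and let $A$ be the image of $H^*(X_{I'})\to H^*(X_I)$.

We first show that $H^2(X_I)$ is spanned by $A\cap H^2(X_I)$ and the classes $[E_j]$. Choose a neighbor $\beta\in K$ of $\gamma$. Each $E_j$ contains a fixed point $w_jB$. Since $\beta\in I_0$, it also contains the curve $\ell_j=w_jP_{\{\beta\}}/B$. The $E_i$ are disjoint and $\sum_i[E_i]=\xi_\gamma$, so
\[
[E_i]\cdot\ell_j=\delta_{ij}\langle\gamma,\beta^\vee\rangle,\qquad\text{with }\langle\gamma,\beta^\vee\rangle\ne0.
\]
The $\ell_j$ are fibers of the bundle $X_{I'}\to X_{I'}^{\{\beta\}}$, whose base is connected, so they are homologous in $X_{I'}$. Hence $\sum_j a_j[E_j]$ lies in $A$ only if all the $a_j$ are equal. By Lemma \ref{restriction}(2), the span in question has dimension at least $b_1(I')+d-1$. Since $k\ge2$, the coefficient of $q$ in \eqref{difference} shows that this number is $b_1(I)$.

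Let $M$ be the image of the Gysin map $H^{*-2}(X_{I_0})\to H^*(X_I)$. It is an ideal of the ring $H^*(X_I)$ containing the $[E_j]$ and $\xi_\gamma$. Thus $A+M$ is a subring containing $H^2(X_I)$. If $I$ is divisorial, it follows that $H^*(X_I)/M$ is a quotient of $H^*(X_{I'})/(\xi_\gamma)$. In degree $2k$, Lemma \ref{quotient} then gives
\[
b_k(I)-b_{k-1}(I_0)\le b_k(I')-b_{k-1}(I').
\]
By \eqref{difference}, the left side exceeds the right side by $c$, a contradiction.
\end{proof}

The next three lemmas exclude the remaining minimal cases.

\begin{lem}\label{caseA}
Let $\alpha_1,\dots,\alpha_m$ be a tail with $m\ge3$, and suppose that $\Phi$ is irreducible and not of type $A_m$. Let $I$ consist of $\Delta$ and the interval sums of $\alpha_2,\dots,\alpha_m$. Then $I$ is not divisorial.
\end{lem}

\begin{proof}
Use the coordinates \eqref{ycoord}, and let $\Delta'$ be the set of simple roots off the tail. We apply Proposition \ref{second} with $\gamma=\alpha_1$, $K=\{\alpha_1,\dots,\alpha_{m-1}\}$, $h=m$ and
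\[
I'=\Delta'\cup\{y_1,\dots,y_m\}\cup\{y_i-y_j:i<j\}.
\]
The ideal $I$ is obtained from $I'$ by removing $y_1$ and the $y_1-y_j$ with $j\ge3$.

Fix an orbit of $W_K\cong S_m$ on the chambers. Each ordering of $y_1,\dots,y_m$ occurs exactly once in the orbit. The number $a$ of negative $y_i$ is constant on it, as is the number $t$ of roots in $\Delta'$ taking negative values. The orbit contributes $q^{a+t}[m]!$ to $\pi_{I'}$.

For a chamber in the orbit, let $j$ count those of $y_2,\dots,y_m$ that exceed $y_1$, and let $i$ count those of $y_3,\dots,y_m$ that exceed $y_2$. The chamber is determined by $j$, $i$ and the ordering of $y_3,\dots,y_m$, and these can be chosen independently. We have $\gamma>0$ if and only if $j\le i$, and $y_1<0$ if and only if $j\ge m-a$. The orbit therefore contributes
\[
q^{a+t}[m-2]!\left(\sum_{0\le j\le i\le m-2}q^i\;-\;[m][m-1]\;+\;(q^{-1}-1)\sum_{m-a\le j\le i\le m-2}q^i\right)
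\]
to $\Lambda-\pi_{I'}$. The first two terms in parentheses add up to $-(m-1)q^{m-1}$ modulo $q^m$. The last term vanishes if $a\le1$, and has lowest term $q^{m-a-1}$ if $a\ge2$. Only the orbit of the dominant chamber has $a=t=0$. Hence
\[
\Lambda-\pi_{I'}\equiv\bigl(\nu-(m-1)\bigr)q^{m-1}\pmod{q^m},
\]
where $\nu$ is the number of orbits with $t=0$ and $a\ge2$.

The orbits with $t=0$ and a given value of $a$ correspond to the chambers in the cone $\Gamma_a$ defined by
\[
y_1>\dots>y_{m-a}>0>y_{m-a+1}>\dots>y_m,\qquad \delta>0\ \text{ for }\delta\in\Delta'.
\]
The $y_i$ together with $\Delta'$ are linearly independent, so the $m-1$ cones $\Gamma_2,\dots,\Gamma_m$ are nonempty. To get $\nu>m-1$ it is enough to find a root taking both signs on $\Gamma_2$. If $\alpha_m$ has a neighbor $\delta\in\Delta'$, then $y_m+\delta$ is such a root. Otherwise the tail is the whole diagram, so $\Phi$ has type $B_m$ with $y_i=x_i$, and $y_1+y_m$ is such a root. Proposition \ref{second} now applies with $k=m-1$.
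\end{proof}

\begin{lem}\label{caseB}
Let $\Phi$ have type $B_n$ or $C_n$ with $n\ge3$, or type $D_n$ with $n\ge4$. Let $J=\Delta\setminus\{\alpha_1\}$. Then $I=\{\alpha_1\}\cup\Phi_J^+$ is not divisorial.
\end{lem}

\begin{proof}
We apply Proposition \ref{second} with $I'=\Phi^+$, $K=\Delta$ and $\gamma=x_1-x_2$. Let $J'=J\setminus\{\alpha_2\}$, and let $F(q)$ be the length generating function of $W_{J'}$. Each chamber of $\Phi_J$ in $\mathbb R^n$ contains $2n$ chambers of $\Phi$. Let $u$ be the number of these on which $x_1>x_2$, and let $j$ be the number of roots of $\Phi_J^+\setminus\Phi_{J'}$ that are negative on it. Both numbers are constant on $W_{J'}$-orbits. Thus $\Lambda=F\sum uq^j$, where the sum runs over the $W_{J'}$-orbits of chambers of $\Phi_J$.

In types $B_n$ and $C_n$ there is one orbit for each $j=0,\dots,2n-3$. For $j\le n-2$, we have $x_2>0$ and exactly $j$ of $|x_3|,\dots,|x_n|$ exceed $x_2$, so $u=j+1$. For $j=n-1$, we have $x_2<0$ and $|x_2|<|x_i|$ for all $i\ge3$. Then $x_1>x_2$ on the $n$ chambers with $x_1>0$ and on exactly one other, so $u=n+1$. Since $\pi_{I'}=F\,[2n][2n-2]$, we obtain
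\[
\Lambda-\pi_{I'}\equiv q^{n-1}\pmod{q^n}.
\]
Here $2\le n-1<2n=h$, as required.

In type $D_n$ there is one orbit for each $j\le n-3$, and again $u=j+1$. There are two orbits with $j=n-2$. They consist of the chambers of $\Phi_J$ on which $|x_2|<|x_i|$ for all $i\ge3$. Changing the signs of $x_1$ and $x_2$ preserves such a chamber and negates $\gamma$, so $u=n$ for both orbits. Since $\pi_{I'}=F\,[n](1+q^{n-1})[n-1](1+q^{n-2})$, we obtain
\[
\Lambda-\pi_{I'}\equiv nq^{n-2}\pmod{q^{n-1}}.
\]
Here $2\le n-2<2n-2=h$.
\end{proof}

\begin{lem}\label{caseC}
In type $C_3$, the ideal $I$ of interval sums of $\alpha_1,\alpha_2,\alpha_3$ is not divisorial.
\end{lem}

\begin{proof}
We have $I=K\cup\{x_1\pm x_3,\,x_2\pm x_3\}$ with $K=\{x_1-x_2,\,2x_3\}$, and $I$ is $K$-stable. The twelve chambers with $x_1>x_2$ and $x_3>0$ represent the $W_K$-orbits. Let $\epsilon_i$ be the number of the two roots $x_i\pm x_3$ that are negative on such a chamber. The pair $(\epsilon_1,\epsilon_2)$ equals $(0,0)$, $(0,1)$, $(0,2)$, $(1,1)$, $(1,2)$, $(2,2)$ on $1,2,2,4,2,1$ of them, respectively. Therefore
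\[
\pi_I=(1+q)^2(1+2q+6q^2+2q^3+q^4)=1+4q+11q^2+\cdots.
\]
The symmetric square of $H^2(X_I)$ has dimension $10$, so it cannot map onto $H^4(X_I)$.
\end{proof}

We are now ready for the classification. In type $G_2$, with short simple root $\alpha$ and long simple root $\beta$, we call $\{\alpha,\beta,\alpha+\beta,2\alpha+\beta\}$ the \emph{exceptional ideal}.

\begin{thm}\label{main}
Let $\Phi$ be irreducible and let $I\supseteq\Delta$ be an ideal other than the exceptional one. The following are equivalent.
\begin{enumerate}
\item The ring $H^*(X_I;\Q)$ is generated in degree two.
\item Either $I=\Phi^+$ or $I$ is a tail ideal.
\item For some $K\subseteq\Delta$, the ideal $I$ is $K$-stable and $I\setminus\Phi_K$ is linearly independent.
\item For some $K\subseteq\Delta$, the ideal $I$ is $K$-stable and $T$ has a dense orbit in $X_I^K$.
\end{enumerate}
The exceptional ideal satisfies \textup{(1)} and none of the other conditions.
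\end{thm}

\begin{proof}
(2)$\Rightarrow$(3). If $I=\Phi^+$, take $K=\Delta$. For a tail ideal, obtain $K$ from $\Delta$ by removing the last vertex of each tail. The remarks after \eqref{ycoord} show that $I$ is $K$-stable. The set $I\setminus\Phi_K$ consists of the roots $y_i$ of all the tails, and these form a basis of the root lattice.

(3)$\Rightarrow$(4). The variety $X_I^K$ is smooth and connected, and its tangent weights at $eP_K$ are linearly independent. The image of $T$ in its automorphism group thus has dimension at least $\dim X_I^K$. A torus acting faithfully on an irreducible variety has trivial generic stabilizer, so there is a dense orbit.

(4)$\Rightarrow$(1). The base $X_I^K$ is a smooth projective toric variety, so its cohomology is generated in degree two \cite[\S5.2]{F}. Now apply \eqref{LH}.

(1)$\Rightarrow$(2). Let $I\ne\Phi^+$ be divisorial. In type $G_2$ there is one ideal containing $\Delta$ of each size from $2$ to $6$. Those of sizes $2$ and $3$ are tail ideals, and the one of size $4$ is exceptional. Proposition \ref{first} excludes the one of size $5$, because
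\[
3\alpha+2\beta=\beta+(3\alpha+\beta)=(\alpha+\beta)+(2\alpha+\beta).
\]

Assume from now on that $\Phi$ is not of type $G_2$. The Dynkin diagram is then a tree with at most one double edge. Call an edge \emph{cut} if the sum of its endpoints is not in $I$. Call a double edge, with long endpoint $\lambda$ and short endpoint $\sigma$, \emph{partial} if $\lambda+\sigma\in I$ and $\lambda+2\sigma\notin I$. Deleting the cut edges divides $\Delta$ into connected \emph{blocks}. By Corollary \ref{ranktwo}, a positive root lies in $I$ if and only if it is supported in one block and, when there is a partial edge, it is not greater than or equal to $\lambda+2\sigma$.

It suffices to show that each block $J$ is a tail and that $I\cap\Phi_J$ is its set of interval sums. We may assume that $|J|\ge2$. By Lemma \ref{restriction}(1), none of the ideals in Lemmas \ref{caseA}, \ref{caseB} and \ref{caseC} is the restriction of $I$ to a subdiagram.

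Suppose first that $J$ contains a partial edge, so that the whole diagram is a path. By Lemma \ref{caseC}, $\lambda$ is the only neighbor of $\sigma$ in $J$. Hence $J$ has type $B_m$ for some $m\ge2$, with last vertex $\sigma$. The roots of $I\cap\Phi_J$ are the $x_i$ and the $x_i-x_j$ with $i<j$, which are the interval sums. If the first vertex of $J$ had a neighbor $\gamma\notin J$, then $J\cup\{\gamma\}$ would have type $B_{m+1}$, and $I$ would restrict to the ideal of Lemma \ref{caseA}. So $J$ is a tail.

Suppose next that $J$ contains no partial edge. Then $\Phi_J^+\subseteq I$, so $J\ne\Delta$. Let $\gamma\notin J$ be any vertex adjacent to $J$. If $J$ contained a double edge, the shortest path starting at $\gamma$ and containing that edge would have type $B_n$ or $C_n$ with $n\ge3$. If the diagram $J\cup\{\gamma\}$ had a branch vertex, the path from $\gamma$ to that vertex, together with its other two neighbors, would have type $D_n$ with $n\ge4$. In both cases $I$ would restrict to the ideal of Lemma \ref{caseB}, with $\alpha_1=\gamma$. Thus $J$ has type $A$, its positive roots are its interval sums, and only its ends can have neighbors outside $J$.

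Suppose that its two ends have such neighbors $\gamma$ and $\delta$. At least one of them, say $\gamma$, is joined to $J$ by a simple edge. Then $\gamma$ followed by $J$ is a tail with at least three vertices in the strictly larger diagram $J\cup\{\gamma,\delta\}$. On this diagram $I$ restricts to the ideal of Lemma \ref{caseA}, a contradiction. One end of $J$ therefore has no neighbor outside $J$, and $J$ is a tail starting at that end. This proves (2).

Finally, let $I$ be exceptional. It is $K$-stable exactly when $K\subseteq\{\beta\}$. Then $\dim X_I^K\ge3$ exceeds the rank of $\Phi$, so (4) fails, and with it (3) and (2). The smooth projective threefold $Z=X_I^{\{\beta\}}$ has no odd cohomology. By the hard Lefschetz theorem, $H^*(Z)$ is generated in degree two, and \eqref{LH} gives (1).
\end{proof}

In type $A$ a tail ideal has at most two tails with more than one vertex, one at each end of the diagram. These give the double lollipops of \cite{MS}. In type $E_8$ the legs of the diagram have $1$, $2$ and $4$ vertices. There are $8$ tail ideals in which the branch vertex is a tail by itself, and $8+4+2$ in which it is joined to a leg. So exactly $23$ ideals in $E_8$ are divisorial, counting $\Phi^+$. Closely related subsets of Dynkin diagrams occur in Renner's work on rationally smooth toric varieties of weight polytopes \cite{R}.

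We end with integral coefficients.

\begin{cor}\label{integral}
Let $\Phi$ be irreducible and let $I\supseteq\Delta$ be an ideal. The ring $H^*(X_I;\Z)$ is generated in degree two if and only if $I$ is a tail ideal, or $I$ is the exceptional ideal, or $I=\Phi^+$ in type $C_n$ with $n\ge2$.
\end{cor}

\begin{proof}
Generation over $\Z$ implies generation over $\Q$, so only the divisorial ideals need to be considered. The ring $H^*(G/B;\Z)$ is generated in degree two exactly when the simply connected group with root system $\Phi$ has no torsion primes, that is, in types $A$ and $C$ \cite{D}. In type $A$ the ideal $\Phi^+$ is a tail ideal. This settles the case $I=\Phi^+$.

In the remaining cases $X_I$ is a bundle whose fiber is a product of flag varieties of type $A$. Its base is a smooth projective toric variety or the threefold $Z$ above. The structure group is connected, and base and fiber have free integral cohomology concentrated in even degrees, so the Serre spectral sequence degenerates. It is therefore enough to show that the integral cohomology of the base is generated in degree two. For toric varieties this is \cite[\S5.2]{F}.

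For $Z$, take $G$ to be simple of type $G_2$. We use the following case of \cite[Theorem 3.1]{HHH}. Suppose that a torus $T$ acts on a smooth projective variety with finitely many fixed points, and that the tangent weights at each of them are pairwise coprime in $H_T^*(\mathrm{pt};\Z)$. Then the integral equivariant cohomology algebra, and hence the ordinary cohomology ring, is determined by the graph of fixed points and invariant curves, labeled by the weights.

The set $I\setminus\{\beta\}=\{\alpha,\alpha+\beta,2\alpha+\beta\}$ is a positive system for the short roots, which form a root system of type $A_2$. Any two of its elements form a basis of the character lattice of $T$. The Weyl group of the short roots acts simply transitively on $W/W_{\{\beta\}}$. For $w$ in this group and $\eta\in I\setminus\{\beta\}$, the invariant curve of $Z$ with weight $-w(\eta)$ at $wP_{\{\beta\}}$ joins that point to $ws_\eta P_{\{\beta\}}$. So $Z$ has the same labeled graph as the flag variety of $PGL_3(\C)$, whose integral cohomology is generated in degree two.
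\end{proof}

\end{document}
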